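\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\oC{\widehat{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\sub{\subseteq}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\one{\mathbf 1}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The extremal problem for square domains]{The extremal problem for square domains\\ in arbitrary connectivity}
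\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonk characterized the normalized conformal map of a finitely connected domain onto a square domain as the minimizer of an explicit functional. We solve this extremal problem for domains of arbitrary connectivity. All minimizing sequences converge, with a quadratic estimate, to one conformal map, and the complementary components of its image are squares with vertical spikes attached. The infimum is attained precisely if there are no spikes. This is so for every countably connected domain, but not in general.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $\Om$ is a domain in the Riemann sphere $\oC$ that contains $\infty$, and $\cF$ is the set of conformal maps of $\Om$ into $\oC$ with an expansion
\begin{equation}\label{norm}
f(z)=z+\frac{a_1(f)}{z}+\dots
\end{equation}
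at $\infty$. Whatever the connectivity of $\Om$, exactly one member of $\cF$ minimizes $\Re a_1$, and it maps onto a domain bounded by vertical slits and points \cite[Chapter 5]{Go}. We study the analogous question for squares.

By a \emph{square} we mean a closed square with horizontal and vertical sides, or a point. A domain containing $\infty$ is a \emph{square domain} if all its complementary components are squares. A domain is a \emph{circle domain} if they are all round disks or points. Let $\cB$ be the set of components of $\oC\setminus\Om$. For $f\in\cF$ and $b\in\cB$, let $K_b(f)$ be the corresponding component of $\oC\setminus f(\Om)$. We write $A_b(f)$ for its area, and $H_b(f)$ and $V_b(f)$ for the lengths of its projections to the real and the imaginary axis. Since $\sum_b A_b(f)<\infty$, the functional
\begin{equation}\label{funct}
\cS(f)=2\pi\Re a_1(f)+\sum_{b\in\cB}\bigl(V_b(f)^2-A_b(f)\bigr)
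\end{equation}
is well defined with values in $(-\infty,\infty]$, even if $\cB$ is uncountable.

Bonk \cite{B16} proved that for finite $\cB$ there is exactly one minimizer of $\cS$, and that it is the only map in $\cF$ onto a square domain. Solynin and Vidanage \cite{SV} treated rectangles of a given shape, again for finite $\cB$. Related problems for transboundary extremal length are studied in \cite{S95, Ra, HPR}.

The mere existence of maps onto square domains is by now settled. Countably connected domains are conformally equivalent to circle domains by He and Schramm \cite{HS}, and a recent preprint of OpenAI \cite{O1} proves this for all domains, as conjectured by Koebe. A theorem of Schramm \cite[Theorem 4.2]{S95} then allows one to replace the disks by squares. This does not solve the extremal problem, however. If $\cB$ is uncountable, there may be many maps onto square domains, they need not minimize $\cS$, and $\cS$ need not be lower semicontinuous.

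The solution involves one new shape. A \emph{spiked square} is a compact set $K$ that is the union of a square $Q$ and a family of vertical segments meeting $Q$, such that the projection of $K\setminus Q$ to the real axis has length zero. Squares and vertical segments are examples. We denote Lebesgue measure in $\C$ and in $\R$ by $|\cdot|$.

\begin{theorem}\label{main}
For every domain $\Om\sub\oC$ with $\infty\in\Om$ there is a map $f_0\in\cF$ with the following properties, where $l_b=H_b(f_0)$.
\begin{enumerate}
\item[(i)] We have $\inf_{\cF}\cS=2\pi\Re a_1(f_0)$, and every $f\in\cF$ satisfies
\begin{equation}\label{stab}
\cS(f)\ge 2\pi\Re a_1(f_0)+\int_\Om|f'-f_0'|^2+\sum_{b\in\cB}\bigl(V_b(f)-l_b\bigr)^2 .
\end{equation}
In particular, $f_0$ is the limit of every minimizing sequence.
\item[(ii)] Each $K_b(f_0)$ is a spiked square, and $|\oC\setminus f_0(\Om)|=\sum_b l_b^2$.
\item[(iii)] The functional $\cS$ has a minimizer if and only if $f_0(\Om)$ is a square domain. In this case $f_0$ is the only minimizer.
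\end{enumerate}
\end{theorem}

We use \cite{O1} once, to assume that $\Om$ is a circle domain. Independently of that preprint, we prove Theorem~\ref{main} for every domain that is conformally equivalent to a circle domain. The next two theorems do not depend on \cite{O1}. They show that both cases in (iii) occur.

\begin{theorem}\label{attained}
Suppose $\Om$ is conformally equivalent to a circle domain whose complementary point components form a set of $\sigma$-finite length. Then $\cS$ has a unique minimizer, and it maps $\Om$ onto a square domain. This applies to every countably connected $\Om$, and for such $\Om$ no other member of $\cF$ maps onto a square domain.
\end{theorem}

\begin{theorem}\label{example}
There is a domain $\Om$, whose complementary components are one vertical segment and points, for which $f_0$ is the identity and $\cS$ has no minimizer.
\end{theorem}

Following a suggestion in \cite[Section 3]{B16}, we pass to a variational problem for real-valued functions. This problem is convex. The work lies in showing that its infimum is that of $\cS$, and in finding the shape of the limit. The sources of the methods are discussed in Section~\ref{s:rem}.

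\section{Proof of Theorem~\ref{main}}\label{s:proof}

We first collect some standard facts. A \emph{cell} of $\Om$ is a bounded open Jordan region whose boundary is a smooth curve in $\Om$. Every neighborhood of $b\in\cB$ contains the closure of a cell $W\supseteq b$. Let $f$ be a topological embedding of $\Om$ into $\oC$ that fixes $\infty$. Then $K_b(f)$ is the intersection of the regions enclosed by the curves $f(\partial W)$, and $f$ induces a homeomorphism of the spaces obtained by collapsing each complementary component to a point. In particular,
\[
f[M]:=f(M\cap\Om)\cup\bigcup_{b\cap M\ne\emptyset}K_b(f)
\]
is a continuum whenever $M$ is. If a family of such embeddings is conformal outside a fixed disk and satisfies \eqref{norm}, then by the area theorem the coefficients $a_1(f)$, and the sets $f[M]$ for bounded $M$, are uniformly bounded. This gives the normal family arguments used below. We write $z=x+iy$, and $B(p,r)$ for an open disk. The letter $C$ denotes constants that may change from line to line.

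For a bounded continuous real function $\ph$ defined in $\Om$ near $b$, let $I_b(\ph)$ be the closed interval between the lower and upper limits of $\ph(z)$ as $z\in\Om$ tends to $b$. Put $\osc_b\ph=|I_b(\ph)|$. Thus $V_b(f)=\osc_b\Im f$.

Suppose $\ph\in W^{1,2}_{\rm loc}(\Om\cap\C)$ is continuous, and $\ph-y$ is bounded, has finite Dirichlet integral, and is harmonic near $\infty$. Then $\ph=\Im(z+\alpha_0+\alpha/z+\dots)$ near $\infty$, and we define
\[
\cD_\Om(\ph)=2\pi\Re\alpha+\lim_{R\to\infty}\Bigl(\int_{\Om\cap B(0,R)}|\nabla\ph|^2-\pi R^2\Bigr).
\]
The limit exists because the mean of $|\nabla\ph|^2$ over $\{|z|=R\}$ is $1+O(R^{-4})$. Let $\cA$ be the convex set of all such $\ph$ that are locally Lipschitz and for which
\[
\cE(\ph):=\cD_\Om(\ph)+\sum_{b\in\cB}(\osc_b\ph)^2
\]
is finite. It contains every smooth function that vanishes near $\oC\setminus\Om$ and equals $y$ near $\infty$. We set $\cE_0=\inf_{\cA}\cE$.

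For $f\in\cF$, the region enclosed by $f(\{|z|=R\})$ has area $\pi R^2+o(1)$ and differs from $B(0,R)$ by a set of bounded area. Since $|\nabla \ph|^2=1+O(|z|^{-2})$, it follows that
\begin{equation}\label{inv}
\cD_\Om(\ph\circ f)=\cD_{f(\Om)}(\ph)+2\pi\Re a_1(f)
\end{equation}
for functions $\ph$ on $f(\Om)$. We take $\ph=y$ and see that if $\cS(f)<\infty$, then $\Im f\in\cA$ and
\begin{equation}\label{ES}
\cE(\Im f)=2\pi\Re a_1(f)-|\oC\setminus f(\Om)|+\sum_bV_b(f)^2\le\cS(f).
\end{equation}
Each $\osc_b$ is a seminorm. So for $\ph,\psi\in\cA$ and $0<s<1$ we have
\begin{equation}\label{convex}
\cE((1-s)\ph+s\psi)\le(1-s)\cE(\ph)+s\cE(\psi)-s(1-s)\,d(\ph,\psi)^2,
\end{equation}
where $d(\ph,\psi)^2=\int_\Om|\nabla(\ph-\psi)|^2+\sum_b(\osc_b\ph-\osc_b\psi)^2$.

The next lemma is a version of the length-area argument in \cite{B16}.

\begin{lemma}\label{la}
Suppose almost every vertical line meets only countably many $b\in\cB$. Then, whenever $\cD_\Om(\ph)$ is defined and $\sum_b(\osc_b\ph)^2<\infty$,
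\[
\cD_\Om(\ph)\ge|\oC\setminus\Om|-2\sum_b|\Re b|\,\osc_b\ph .
\]
\end{lemma}

\begin{proof}
Let $\Delta=B(0,R)$ be large, and let $\ell$ be a vertical chord of $\Delta$. The union of $\ph(\ell\cap\Om)$ and the intervals $I_b(\ph)$ with $b\cap\ell\neq\emptyset$ is connected. So for almost every $\ell$ the increment of $\ph$ from the lower to the upper end of $\ell$ is at most $\int_{\ell\cap\Om}|\nabla\ph|+\sum_{b\cap\ell\ne\emptyset}\osc_b\ph$. The integral of this increment with respect to $x$ is $\int_0^{2\pi}\ph(Re^{i\theta})R\sin\theta\,d\theta=|\Delta|-\pi\Re\alpha$. Using $2|\nabla\ph|\le|\nabla\ph|^2+1$, we get
\[
2|\Delta|-2\pi\Re\alpha\le\int_{\Om\cap\Delta}|\nabla\ph|^2+|\Delta|-|\oC\setminus\Om|+2\sum_b|\Re b|\osc_b\ph .
\]
Now let $R\to\infty$.
\end{proof}

By \cite{O1}, and after composing with a M\"obius transformation, some $g\in\cF$ maps $\Om$ onto a circle domain. Replacing each $f$ by $f\circ g^{-1}$ subtracts the constant $a_1(g)$ from $a_1(f)$, and it changes neither $f(\Om)$ nor the integral in \eqref{stab}. So we may assume that $\Om$ is a circle domain. We derive the theorem from two propositions, which are proved in Sections~\ref{s:approx} and~\ref{s:shape}.

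\begin{proposition}\label{approx}
Let $\Om$ be a circle domain, $\ph\in\cA$, and $\eps>0$. Then there is $f\in\cF$ such that $2\pi\Re a_1(f)\le\cE(\ph)+\eps$ and each $K_b(f)$ contains a square of side length $V_b(f)$.
\end{proposition}

Since $a_1$ is bounded on $\cF$, this shows that $\cE_0$ is finite. The map in the proposition has $V_b^2\le A_b$ for all $b$. By \eqref{ES} we therefore obtain maps $f_k\in\cF$, $k\ge1$, whose imaginary parts $v_k$ satisfy
\begin{equation}\label{chain}
\cE_0\le\cE(v_k)\le\cS(f_k)\le2\pi\Re a_1(f_k)\le\cE_0+1/k .
\end{equation}
By \eqref{convex} with $s=1/2$, the sequence $(v_k)$ is Cauchy for $d$. After passing to a subsequence, we have a locally uniform limit $f_0\in\cF$ of the maps $f_k$ and numbers $l_b\ge0$ with
\begin{equation}\label{conv}
\int_\Om|f_k'-f_0'|^2+\sum_b(V_b(f_k)-l_b)^2\to0 .
\end{equation}
For the time being this is the definition of $l_b$. By \eqref{chain}, $\inf\cS=\cE_0=2\pi\Re a_1(f_0)$. Put $v_0=\Im f_0$. We apply \eqref{convex} with $\ph=v_k$, bound its left side from below by $\cE_0$, and let first $k\to\infty$ and then $s\to0$. The result is
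\begin{equation}\label{stab2}
\cE(\psi)\ge\cE_0+\int_\Om|\nabla(\psi-v_0)|^2+\sum_b(\osc_b\psi-l_b)^2\qquad\text{for }\psi\in\cA .
\end{equation}
Together with \eqref{ES} this gives \eqref{stab}.

Fix $b$. A subsequence of the squares in $K_b(f_k)$ converges to a square $Q_b$ of side length $l_b$. It lies in the closed region bounded by $f_0(\partial W)$ for each cell $W\supseteq b$, and so $Q_b\sub K_b(f_0)$. Next, $|\oC\setminus f(\Om)|$ is the area enclosed by the image of a large circle $\partial\Delta$, minus $\int_{\Om\cap\Delta}|f'|^2$. So it converges along the sequence $(f_k)$, and \eqref{ES}, \eqref{chain}, and \eqref{conv} imply
\begin{equation}\label{area}
|\oC\setminus f_0(\Om)|=\sum_bl_b^2 .
\end{equation}
That is, the squares $Q_b$ with $l_b>0$ fill $\oC\setminus f_0(\Om)$ up to a set of area zero.

\begin{proposition}\label{shape}
For each $b\in\cB$ we have $|\Re(K_b(f_0)\setminus Q_b)|=0$.
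\end{proposition}

It follows that each component of $K_b(f_0)\setminus Q_b$ lies in a vertical line. Its closure meets $Q_b$, because $K_b(f_0)$ is a continuum. Hence $K_b(f_0)$ is a spiked square and $H_b(f_0)=l_b$. This establishes (i) and (ii).

If $f$ is a minimizer, then \eqref{stab} gives $f=f_0$ and $V_b(f_0)=l_b$. So $K_b(f_0)=Q_b$ for all $b$. Conversely, if $f_0(\Om)$ is a square domain, then $\cS(f_0)=2\pi\Re a_1(f_0)=\inf\cS$. This is (iii). \qed

\section{Proof of Proposition~\ref{approx}}\label{s:approx}

In this section and the next, $\Om$ is a circle domain. We write $r_B$ for the radius of a disk $B$, and $\lambda B$ for the concentric disk of radius $\lambda r_B$. A comparison of areas shows that disjoint disks $B$ meeting $\overline{B(p,R)}$ satisfy
\begin{equation}\label{pack}
\sum_B\min(r_B,R)^2\le9R^2 .
\end{equation}

\begin{lemma}\label{cutoff}
For $p\in\C$ and $\delta>0$ there is a Lipschitz function $\chi\colon\C\to[0,1]$, equal to $1$ near $p$ and supported in $B(p,\delta)$, such that
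\[
\int_\C|\nabla\chi|^2+\sum_{b\in\cB,\ p\notin b}(\diam\chi(b))^2\le\delta^2 .
\]
\end{lemma}

\begin{proof}
Only finitely many $b$ exceed a given positive diameter. So we can choose $\delta>R_1>\dots>R_k$ such that the rings $\{R_i/2\le|z-p|\le R_i\}$ are disjoint and no $b$ with $p\notin b$ meets two of them. Let $\chi_i$ be the radial function that decreases linearly from $1$ to $0$ across the $i$th ring. By \eqref{pack}, the expression in the lemma is at most $C$ for $\chi_i$. Hence it is at most $C/k$ for $\chi=(\chi_1+\dots+\chi_k)/k$.
\end{proof}

We now make $\ph$ Lipschitz near all but finitely many of the disks. The main difficulty is that a small disk can lie very close to a large one.

\begin{lemma}\label{regular}
Let $\ph\in\cA$ and $\eps>0$. There are a finite set $\cB_0\sub\cB$, a domain $O$ that is a union of $\Om$ and members of $\cB\setminus\cB_0$, and a locally Lipschitz function $\widetilde\ph$ on $O\cap\C$ with $\widetilde\ph|_\Om\in\cA$, such that
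\begin{equation}\label{regest}
\cD_O(\widetilde\ph)+\sum_{b\in\cB}(\osc_b\widetilde\ph)^2\le\cE(\ph)+\eps,
\end{equation}
and such that each $b\in\cB\setminus\cB_0$ outside $O$ is a point with $\osc_b\widetilde\ph=0$.
\end{lemma}

\begin{proof}
Let $b_1,b_2,\dots$ be a list of the disks in $\cB$ and of the points $b\in\cB$ with $\osc_b\ph>0$, in which the disks occur in order of non-increasing radius $r_j=r_{b_j}$. If the list is finite, we take it as $\cB_0$, with $O=\Om$ and $\widetilde\ph=\ph$. So assume it is infinite. Choose open intervals $J_j\supseteq I_{b_j}(\ph)$ whose lengths $t_j$ satisfy
\begin{equation}\label{tj}
\sum_jt_j^2\le\sum_b(\osc_b\ph)^2+\eps/2 .
\end{equation}
Extend $\ph$ to $\C$ by giving it a constant value $c_b\in I_b(\ph)$ on each $b$.

\emph{Step 1: cutoff functions.} We construct functions $0\le\sigma_j(z,t)\le\chi_j(z)\le1$ of $z\in\C$ and $t\in\R$ such that $\chi_j=1$ near $b_j$ and
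\begin{equation}\label{agree}
\sigma_j(z,t)=\chi_j(z)\one_{t<c_{b_i}}\qquad\text{if $i<j$, $b_i$ is a disk, and $z\in b_i$.}
\end{equation}
If $b_j$ is a point, let $\sigma_j=0$ and take $\chi_j$ from Lemma~\ref{cutoff}, with $\delta\le2^{-j}$ so small that $\chi_j$ vanishes on the earlier disks.

If $b_j$ is a disk, let $\chi_j$ be $(C/r_j)$-Lipschitz and supported in $b_j^*=\frac{11}{10}b_j$. For the earlier disks $b_i$, the sets $b_i\cap b_j^*$ have mutual distances at least $r_j/10$. Indeed, otherwise some point would be within $r_j/10$ of $b_j$ and of two earlier disks. There would then be three disjoint disks of radius $r_j$ with centers within $\frac{11}{10}r_j$ of this point. But two of these centers have distance at most $\frac{11}{10}\sqrt3\,r_j<2r_j$. So \eqref{agree} holds for
\[
\sigma_j(z,t)=\chi_j(z)\max\{0,\,1-10\dist(z,M_t)/r_j\},
\]
where $M_t$ is the union of those sets $b_i\cap b_j^*$ for which $t<c_{b_i}$, and $\dist(z,\emptyset)=\infty$. This function is $(C/r_j)$-Lipschitz in $z$. In both cases we put
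\[
d_j(z,z')=|\chi_j(z)-\chi_j(z')|+\sup_t|\sigma_j(z,t)-\sigma_j(z',t)| .
\]

\emph{Step 2: the new function.} Define affine maps $T_j=T_j^{z,t}$ of $[0,1]$ into itself by $T_j(s)=(1-\chi_j(z))s+\sigma_j(z,t)$ if $t\in J_j$, and $T_j(s)=s$ otherwise. For a large $N$ let $\cB_0=\{b_1,\dots,b_N\}$ and
\begin{align*}
h(z,t)&=\lim_{n\to\infty}T_{N+1}\circ\dots\circ T_n(\one_{t<\ph(z)}),\\
\widetilde\ph(z)&=\ph(z)+\int_\R\bigl(h(z,t)-\one_{t<\ph(z)}\bigr)\,dt .
\end{align*}
The limit exists, since the slopes of the compositions decrease with $n$ and their values at $0$ increase. The function $\widetilde\ph-\ph$ is bounded and vanishes outside a disk independent of $N$. We have $\widetilde\ph(z)-\widetilde\ph(z')=\int(h(z,t)-h(z',t))\,dt$, and each $T_j$ is $1$-Lipschitz. Therefore
\[
|\widetilde\ph(z)-\widetilde\ph(z')|\le|\ph(z)-\ph(z')|+\sum_{j>N}t_jd_j(z,z').
\]
As $\diam\supp\chi_j\to0$, the sum is locally finite in $\Om$. So $\widetilde\ph$ is locally Lipschitz there, and $|\nabla\widetilde\ph|\le|\nabla\ph|+\rho$ almost everywhere in $\Om$, where
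\[
\rho=C\sum_{j>N,\ b_j\text{ disk}}\frac{t_j}{r_j}\one_{4b_j}+\sum_{j>N,\ b_j\text{ point}}t_j|\nabla\chi_j| .
\]
Bojarski's lemma \cite{Boj} states that $\|\sum\lambda_j\one_{4B_j}\|_2\le C\|\sum\lambda_j\one_{B_j}\|_2$ for disks $B_j$ and numbers $\lambda_j\ge0$. Our disks are disjoint, so $\|\rho\|_2\to0$ as $N\to\infty$.

\emph{Step 3: behavior near a component.} Let $b\in\cB$, and let $J\supseteq I_b(\ph)$ be an open interval. On some cell $W_0\supseteq b$ the values of $\ph$ lie in a compact subinterval of $J$. Let $W\supseteq b$ be a cell with $\overline W\sub W_0$. If $j$ is large and $\supp\chi_j$ meets $W$, then $b_j\sub W_0$, and $J_j\sub J$ because $t_j\to0$. So for a sufficiently large $n$,
\begin{equation}\label{local}
h(z,t)=T_{N+1}\circ\dots\circ T_n(\one_{t<c_b})\qquad\text{for all }z\in W,\ t\notin J .
\end{equation}
It follows that
\[
\osc_b\widetilde\ph\le|J|+\sup_{z,z'\in b}\int_{\R\setminus J}|h(z,t)-h(z',t)|\,dt .
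\]
If $b$ is a point, this gives $\osc_b\widetilde\ph\le\osc_b\ph$. If $b=b_i$ is a disk, take $J=J_i$. For $z\in b_i$ and $t\notin J_i$, all maps $T_j$ with $j\ge i$ fix $\one_{t<c_b}$ by \eqref{agree}. Hence
\[
\osc_{b_i}\widetilde\ph\le t_i+e_i,\qquad e_i=\sum_{N<j<i}t_j\sup_{b_i\times b_i}d_j .
\]
A disk $b_j$ contributes to $e_i$ only if $b_i\sub4b_j$, and then it contributes at most $Ct_jr_i/r_j$. So the disks together contribute at most $Cr_i\inf_{b_i}\rho$. For the points we use Lemma~\ref{cutoff} and Minkowski's inequality. We obtain
\begin{equation}\label{ei}
\Bigl(\sum_{b_i\text{ disk}}e_i^2\Bigr)^{1/2}\le C\|\rho\|_2+\sum_{j>N}2^{-j}t_j\to0\qquad\text{as }N\to\infty .
\end{equation}

Finally, let $b=b_i$ with $i>N$, and $J=J_i$. Choose the cell $W=W_i$ so small that it misses $b_1,\dots,b_N$ and $\chi_i=1$ on it. For $z\in W_i$ and $t\in J_i$ the map $T_i$ is constant. So \eqref{local}, with $n\ge i$, holds for all $t$. Thus $\widetilde\ph$ is Lipschitz on $W_i$, with $|\nabla\widetilde\ph|\le\rho$. Put $O=\Om\cup\bigcup_{i>N}W_i$. The gradient bounds give $\cD_O(\widetilde\ph)\le\cD_\Om(\ph)+o(1)$ as $N\to\infty$. With \eqref{tj} and \eqref{ei}, this proves \eqref{regest} for large $N$.
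\end{proof}

The next lemma will control vertical variation in a limit. The notation $V_c$ is also used for embeddings that are not conformal.

\begin{lemma}\label{contour}
For $m\ge1$ let $h_m$ be a topological embedding of a domain $Y_m\ni\infty$ into $\oC$ that fixes $\infty$. Let $e_m$ be a complementary component of $Y_m$ or the empty set. Call a complementary component $c\neq e_m$ \emph{active} if $V_c(h_m)>0$. Suppose $p\in\C$ has a neighborhood $G$ such that, for large $m$,
\begin{enumerate}
\item[(a)] $h_m$ is conformal on $G\cap Y_m$, and $\int_{G\cap Y_m}|h_m'|^2+\sum_cV_c(h_m)^2\le C$;
\item[(b)] each active component that meets $G$ is a disk or a point;
\item[(c)] almost every horizontal and almost every vertical line meets only countably many complementary components of $Y_m$.
\end{enumerate}
Suppose also that
\begin{enumerate}
\item[(d)] for each $R>0$ there is $R'>0$ such that, for large $m$, no active component of diameter at least $R$ meets $B(p,R')$.
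\end{enumerate}
Then for each $\delta>0$ there is an open set $P\ni p$ such that, for large $m$, the set $\Im h_m[P]$ lies in an interval $J_m$ with $|J_m\setminus\Im h_m[e_m]|\le\delta$.
\end{lemma}

In particular, if $p\in e_m$, then $J_m$ lies within distance $\delta$ of $\Im h_m[e_m]$.

\begin{proof}
Let $P_r$ be the square with center $p$ and side length $2r$. Given $k$, we use (d) to choose $R_1>\dots>R_k$ such that $P_{R_1}\sub G$, the rings $P_{R_i}\setminus P_{R_i/2}$ are disjoint, and for large $m$ no active component meets two of them. For each large $m$, one of these rings, together with the active components that meet it, carries at most $C/k$ of the quantity in (a). By \eqref{pack} and the Cauchy--Schwarz inequality, the mean of
\[
\int_{\partial P_r\cap Y_m}|h_m'|\,|dz|+\sum_{c\text{ active},\ c\cap\partial P_r\ne\emptyset}V_c(h_m)
\]
over the corresponding interval $R_i/2<r<R_i$ is at most $Ck^{-1/2}$. We fix $k$ so that this is less than $\delta$. By (c) there is an $r$ in this interval for which the displayed quantity is at most $\delta$ and $\partial P_r$ meets only countably many complementary components. Then the interval $J_m=\Im h_m[\partial P_r]$ satisfies $|J_m\setminus\Im h_m[e_m]|\le\delta$. The continuum $h_m[\partial P_r]$ separates the rest of $h_m[P_r]$ from $\infty$, and so $\Im h_m[P_r]=J_m$. We let $P$ be the interior of $P_{R_k/2}$.
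\end{proof}

We also need the following case of the Brandt--Harrington theorem (see \cite{S96}). Let $Y\ni\infty$ be a finitely connected domain with non-degenerate complementary components, and assign a non-degenerate compact convex set to each of them. Then there is a conformal map on $Y$ satisfying \eqref{norm} under which each component corresponds to a translated and dilated copy of its set.

\begin{proof}[Proof of Proposition~\ref{approx}]
Take $\cB_0$, $O$, and $\widetilde\ph$ from Lemma~\ref{regular}. Let $E=\oC\setminus O$, and let $B_1,B_2,\dots$ be the disks of $\cB$ that lie in $O$. This list and the one below may be finite or empty.

\emph{Step 1: a change of conformal structure near $E$.} Let $G_n$ be an open neighborhood of $E$, within distance $1/n$ of $E$, whose closure misses $B_1,\dots,B_n$. Multiplying $\widetilde\ph$ by a cutoff function, we get a locally Lipschitz function $\psi_n$ on $\C$ that equals $\widetilde\ph$ outside $G_n$. For $0<\kappa<1$ let $q$ be a quasiconformal homeomorphism of $\oC$ that fixes $\infty$ and has Beltrami coefficient $\kappa\,\partial_{\bar z}\psi_n/\partial_z\psi_n$ on $G_n\cap\{\nabla\psi_n\ne0\}$ and $0$ elsewhere. The chain rule gives
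\[
\int_{q(G_n)}|\nabla(\psi_n\circ q^{-1})|^2=\frac{1-\kappa}{1+\kappa}\int_{G_n}|\nabla\psi_n|^2 .
\]
Choose $\kappa$ so that this is at most $1/n$. By composing $q$ with a conformal map, we obtain a quasiconformal map $g_n$ of $\oC\setminus(B_1\cup\dots\cup B_n)$ onto a circle domain. It is conformal off $\overline{G_n}$, and we normalize it by \eqref{norm}. Along a subsequence, $g_n\to g\in\cF$ locally uniformly in $\Om$.

Write $L_b=K_b(g)$. Choose a list $\beta_1,\beta_2,\dots$ of distinct members of $\cB$ contained in $E$ such that
\begin{itemize}
\item it includes $\cB_0$ and every $b\sub E$ for which $L_b$ has interior points;
\item the sets $L_{\beta_i}$ are dense in $\{L_b:b\sub E\}$ for the Hausdorff distance.
\end{itemize}

\emph{Step 2: the approximating maps.} Given $m$, choose cells $W_i^m\supseteq\beta_i$, $i\le m$, with disjoint closures, such that $W_i^m$ lies within distance $1/m$ of $\beta_i$ and
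\[
\diam\widetilde\ph(\partial W_i^m)\le\osc_{\beta_i}\widetilde\ph+m^{-2}.
\]
Then take $n=n(m)\ge m$ in our subsequence so large that, for all $i\le m$, the set $\overline{G_n}$ misses $\partial W_i^m$ and the curve $g_n(\partial W_i^m)$ encloses $L_{\beta_i}$. Put
\[
Z_m=\oC\setminus\Bigl(\bigcup_{j\le n}B_j\cup\bigcup_{i\le m}\overline{W_i^m}\Bigr),\qquad Y_m=g_n(Z_m).
\]
The complementary components of $Z_m$ are the closed cells and those disks $B_j$, $j\le n$, that lie outside the cells. Let $h_m$ be a conformal map on $Y_m$ satisfying \eqref{norm} such that, under $\Phi_m=h_m\circ g_n$, the cells with $\beta_i\notin\cB_0$ correspond to horizontal segments and all other components correspond to squares. All these segments and squares lie in a fixed disk.

Consider $\Psi_m=\psi_n\circ\Phi_m^{-1}$ on $D_m=\Phi_m(Z_m)$. As in \eqref{inv}, the choice of $\kappa$ gives
\[
\cD_{D_m}(\Psi_m)+2\pi\Re a_1(\Phi_m)\le\cD_O(\widetilde\ph)+1/m .
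\]
We apply Lemma~\ref{la} in $D_m$. There are at most $m$ segments, and the oscillation of $\Psi_m$ at each of them is at most $m^{-2}$. A square of side length $s$ at which $\Psi_m$ has oscillation $t$ contributes $s^2-2st\ge-t^2$. Here $t=\osc_{B_j}\widetilde\ph$ for the square coming from $B_j$, and $t\le\osc_b\widetilde\ph+m^{-2}$ for the square coming from $b\in\cB_0$. So $\cD_{D_m}(\Psi_m)\ge-\sum_b(\osc_b\widetilde\ph)^2-C/m$. We pass to a subsequence along which $\Phi_m\to f\in\cF$ locally uniformly in $\Om$. By \eqref{regest},
\[
2\pi\Re a_1(f)\le\cE(\ph)+\eps .
\]

\emph{Step 3: the components of the limit.} If $b\in\cB_0$ or $b$ is one of the disks $B_j$, then for large $m$ it gives rise to a square, of side length $s_b^m$ say. By a diagonal argument we may assume that these squares converge for each such $b$. The limit square lies in $K_b(f)$, since it lies in the closed region bounded by $f(\partial W)$ for every cell $W\supseteq b$. For all other $b$ put $s_b^m=0$. It remains to show that
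\begin{equation}\label{goal}
V_b(f)\le\lim_{m\to\infty}s_b^m+2\delta\qquad\text{for all }b\in\cB,\ \delta>0 .
\end{equation}
In both applications of Lemma~\ref{contour} below, (c) is trivial, and the bound in (a) holds because the terms are areas of disjoint subsets of a fixed disk.

Suppose first that $b\sub O$. Apply the lemma to $\Phi_m$ on $Z_m$ at each $p\in b$, with $e_m=b$ if $b$ is a disk and $e_m=\emptyset$ otherwise. For large $m$ the sets $G_{n(m)}$ and $W_i^m$ miss a fixed neighborhood of $b$. So the only complementary components near $b$ are disks from $\cB$, and the hypotheses hold. Finitely many of the sets $P$ cover $b$, and one suffices if $b$ is a point. On their union, the values of $\Im\Phi_m$ lie in an interval of length $s_b^m+2\delta$ for large $m$. This gives \eqref{goal}.

Now suppose that $b\sub E$. Apply the lemma to $h_m$ on $Y_m$ at each $p\in L_b$. If $b\in\cB_0$, let $e_m$ be the component containing $L_b$; otherwise let $e_m=\emptyset$. Each of the finitely many $\beta\in\cB_0\setminus\{b\}$ lies in a fixed cell that misses $b$. So the component of $\oC\setminus Y_m$ coming from $\beta$ stays away from $p$. The remaining active components are round disks coming from the $B_j$, and (b) follows.

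If (d) failed, such disks would converge, along a sequence $m\to\infty$, to a non-degenerate closed disk $\Delta\ni p$. Each point of $g(\Om)$ lies in $Y_m$ for large $m$. Hence $\Delta$ misses $g(\Om)$, and so $\Delta\sub L_b$. Then $b=\beta_i$ for some $i$. For $m\ge i$ the curve $g_n(\partial W_i^m)$ separates $L_b$ from the disks in question, although these eventually contain the center of $\Delta$. This contradiction proves (d).

Cover $L_b$ by finitely many of the sets $P$. If $b\in\cB_0$, all the corresponding intervals $J_m$ lie within distance $\delta$ of one interval of length $s_b^m$. If $b\notin\cB_0$, they have length at most $\delta$. In this case there is, by density, some $\beta_i\notin\cB_0$ such that $L_{\beta_i}$ meets each of these sets $P$. For large $m$, all the intervals then contain the height of the horizontal segment coming from $\beta_i$. In either case the values of $\Im h_m$ on a fixed neighborhood of $L_b$ lie in an interval of length $s_b^m+2\delta$. If $z\in\Om$ is close to $b$, then this neighborhood contains $g(z)$, and hence $g_{n(m)}(z)$ for large $m$. Again \eqref{goal} follows.
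\end{proof}

\section{Proof of Proposition~\ref{shape}}\label{s:shape}

We return to the notation of Section~\ref{s:proof}. The functions $v_k$ approximate $\Im f_0$, and their oscillations tend to $l_b$. We use the first variation of $\cE$ to find similar approximations of $\Re f_0$, and then use both sequences to construct test functions.

\emph{Step 1: the first variation.} Let $\cT$ be the algebra of bounded, locally Lipschitz functions $\psi$ on $\Om$ that vanish near $\infty$ and satisfy $\int_\Om|\nabla\psi|^2+\sum_b(\osc_b\psi)^2<\infty$. It contains the restrictions of all compactly supported Lipschitz functions on $\C$. Put $\Lambda\psi=\int_\Om\nabla v_0\cdot\nabla\psi$. In the inequality $\cE(v_k+s\psi)\ge\cE_0$ we use $\osc_b(v_k+s\psi)\le V_b(f_k)+|s|\osc_b\psi$, and let first $k\to\infty$ and then $s\to0$ from either side. By \eqref{conv},
\[
|\Lambda\psi|\le\sum_bl_b\osc_b\psi\qquad\text{for }\psi\in\cT .
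\]
The Hahn--Banach theorem, applied in the $\ell^1$-sum of the seminormed spaces $(\cT,l_b\osc_b)$, gives linear functionals $\Lambda_b$ on $\cT$ with
\begin{equation}\label{split}
\Lambda=\sum_b\Lambda_b,\qquad|\Lambda_b\psi|\le l_b\osc_b\psi .
\end{equation}

Let $\zeta$ be Lipschitz on $\C$ with compact support. If $b$ is a point, then $\Lambda_b\zeta=0$. If $b$ is a disk, then $\Lambda_b\zeta=\int\zeta\,d\nu_b$ for a signed measure $\nu_b$ on $\partial b$ of total mass $0$ and total variation at most $2l_b$. This measure has no atoms. Indeed, for $p\in\partial b$ and $\chi$ as in Lemma~\ref{cutoff}, we have $\int\chi\,d\nu_b=\Lambda\chi-\sum_{c\ne b}\Lambda_c\chi=O(\delta)$, and the left side tends to $\nu_b(\{p\})$ as $\delta\to0$.

\emph{Step 2: an extension of $\Re f_0$.} For a disk $b$ with center $z_b$, define a vector measure $X_b$ by
\[
\int\xi\cdot dX_b=\int_{\partial b}\Bigl(\int_{[q,z_b]}\xi_1\,dx+\xi_2\,dy\Bigr)d\nu_b(q)
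\]
for continuous vector fields $\xi=(\xi_1,\xi_2)$. Its total variation is at most $2l_br_b$, which is summable over $b$, and $\int\nabla\zeta\cdot dX_b=-\Lambda_b\zeta$. So the measure $X=\one_\Om\nabla v_0\,dx\,dy+\sum_bX_b$ is divergence free in $\C$. Hence there is $U\in BV_{\rm loc}(\C)$ with $(-\partial_yU,\partial_xU)=X$. By the Cauchy--Riemann equations we may assume that $U=\Re f_0$ on $\Om$. In the interior of a disk $b$, the function $U$ depends only on the angle about $z_b$ and is a primitive of $\pm\nu_b$. So its values there lie in an interval $J_b$ of length $l_b$.

For $0<\eps\le1$ let $U_\eps$ be the convolution of $U$ with a standard radial mollifier supported in $B(0,\eps)$. Then $U_\eps=\Re f_0$ at distance more than $\eps$ from $\oC\setminus\Om$. Fix a large closed disk $\Delta$. We claim that
\begin{equation}\label{Ueps}
\int_{\Om\cap\Delta}|\nabla U_\eps|^2+\sum_b(\osc_bU_\eps)^2\le C,\qquad\limsup_{\eps\to0}\osc_bU_\eps\le l_b,
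\end{equation}
with $C$ independent of $\eps$. Only disks $b$ matter here.

For $p\in\overline\Om\cap\C$ put
\[
e(p)=\eps^{-1}|X|(B(p,4\eps)),\qquad e_b(p)=\eps^{-1}|X_b|(B(p,4\eps)),\qquad w_b=\min(r_b/\eps,1).
\]
By \eqref{pack}, the sum of $w_b^2$ over the disks that meet $B(p,4\eps)$ is at most $C$. Let $\mathcal N$ be a maximal $\eps$-separated subset of $\overline\Om\cap\Delta$. The disks $B(p,4\eps)$, $p\in\mathcal N$, have bounded overlap, and they reach at most to depth $4\eps$ into $b$. So $\sum_{p\in\mathcal N}e_b(p)\le Cl_bw_b$. By the Cauchy--Schwarz inequality,
\[
\sum_{p\in\mathcal N}\Bigl(\sum_be_b(p)\Bigr)^2\le C\sum_{p\in\mathcal N}\sum_b\frac{e_b(p)^2}{w_b^2}\le C\sum_bl_b^2 .
\]
Since $\nabla v_0$ is square integrable on bounded parts of $\Om$, we conclude that $\sum_{p\in\mathcal N}e(p)^2\le C$. On $B(p,3\eps)$ we have $|\nabla U_\eps|\le Ce(p)/\eps$. This bounds the integral in \eqref{Ueps}. It also shows that if $r_b\le\eps$, then $\osc_bU_\eps\le Cw_be(p_b)$ for some $p_b\in\mathcal N$ within distance $\eps$ of $b$.

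If $r_b>\eps$ and $q\in\partial b$, then $b\cap B(q,\eps)$ contains an open disk of radius $\eps/2$. The Poincar\'e inequality for $BV$ functions gives
\begin{equation}\label{poinc}
\dist(U_\eps(q),J_b)\le C\eps^{-1}|X|(B(q,\eps)).
\end{equation}
So in all cases $\osc_bU_\eps\le l_b+Cw_be(p_b)$ for some $p_b\in\mathcal N$ within distance $\eps$ of $b$. As $\sum_bw_b^2e(p_b)^2\le C\sum_{p\in\mathcal N}e(p)^2$, the first part of \eqref{Ueps} follows. The right side of \eqref{poinc} is at most
\[
C\Bigl(\int_{\Om\cap B(q,\eps)}|\nabla v_0|^2+\sum_{c\ne b,\ \dist(c,b)\le\eps}l_c^2\Bigr)^{1/2}+C|\nu_b|(B(q,2\eps)).
\]
Since $\nu_b$ has no atoms, this tends to $0$ uniformly in $q\in\partial b$. This proves the second part.

\emph{Step 3: passage to the image.} Let $D=f_0(\Om)$ and $K_b=K_b(f_0)$. From now on we regard functions on $\Om$ as functions on $D$, and $x+iy$ denotes the coordinate in the plane of $D$. The space $\cT$, the intervals $I_b$, and \eqref{split} are unaffected, and now $\Lambda\psi=\int_D\partial_y\psi$.

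The maps $F_k=U_{1/k}+iv_k$ converge to the identity, locally in $C^1$ on $D\cap\C$ and uniformly near $\infty$. The cluster set of $F_k$ at $K_b$ lies in the rectangle $R_b^k=I_b(U_{1/k})\times I_b(v_k)$. By \eqref{conv} and \eqref{Ueps}, $\sum_b(\diam R_b^k)^2\le C$, and both side lengths of $R_b^k$ have upper limit at most $l_b$. For $\zeta\in C_c^\infty(\C)$, the functions $\zeta\circ F_k$ lie in $\cT$ and vanish outside a fixed disk. Their gradients are bounded in $L^2(D)$ and converge pointwise to $\nabla\zeta$, hence also in $L^1(D)$.

For a cell $W\supseteq K_b$ of $D$, fix $\omega_W\in C_c^\infty(W)$ with $0\le\omega_W\le1$ and $\omega_W=1$ near $W\setminus D$. Let $\tau(W)^2$ be the sum of $l_c^2$ over all $c\ne b$ with $K_c\sub W$. Then $\tau(W)\to0$ as $W$ shrinks to $K_b$. By \eqref{split} and \eqref{area},
\[
\sum_{K_c\sub W}\Lambda_c(\zeta\circ F_k)=\Lambda(\omega_W\cdot\zeta\circ F_k)\to\int_D\partial_y(\omega_W\zeta)=-\sum_{K_c\sub W}\int_{Q_c}\partial_y\zeta .
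\]
On both sides the terms with $c\ne b$ add up to $O(\tau(W))$, uniformly in $k$. Therefore
\begin{equation}\label{flux}
\Lambda_b(\zeta\circ F_k)\to-\int_{Q_b}\partial_y\zeta .
\end{equation}

If $l_b>0$, it follows that $R_b^k\to Q_b$. To see this, suppose that infinitely many $R_b^k$ miss a fixed disk centered at a corner of $Q_b$. Choose $\zeta$ supported in this disk with $\int_{Q_b}\partial_y\zeta\ne0$. Then $\osc_b(\zeta\circ F_k)=0$ for infinitely many $k$, contrary to \eqref{split} and \eqref{flux}. So the distance from $R_b^k$ to each corner tends to $0$, and the bound on the side lengths gives the claim.

Now let $\psi\in\cT$, and extend it by a constant $c_b\in I_b(\psi)$ to each $K_b$. We have
\[
\Lambda(\psi\cdot\zeta\circ F_k)=\sum_bc_b\Lambda_b(\zeta\circ F_k)+\sum_b\Lambda_b\bigl((\psi-c_b)\,\zeta\circ F_k\bigr).
\]
The left side tends to $\int_D(\zeta\,\partial_y\psi+\psi\,\partial_y\zeta)$. The tails of the first sum are uniformly small by the Cauchy--Schwarz inequality. So by \eqref{flux} and \eqref{area} this sum tends to $-\int_{\C\setminus D}\psi\,\partial_y\zeta$. Estimating the second sum by \eqref{split}, we arrive at
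\begin{equation}\label{BV}
\Bigl|\int_\C\psi\,\partial_y\zeta\Bigr|\le\int_D|\zeta||\nabla\psi|+2\sup|\zeta|\sum_bl_b\osc_b\psi .
\end{equation}

\emph{Step 4: conclusion.} Fix $b$. If $l_b>0$, let $Q=Q_b$. If $l_b=0$, pass to a subsequence along which $R_b^k$ converges to a one-point set $Q\sub\oC$. It suffices to show that $|\Re M|=0$ for each compact set $M\sub K_b\setminus Q$.

Choose $\eta,\xi\in C_c^\infty(\C\setminus Q)$ with values in $[0,1]$ such that $\eta=1$ near $M$ and $\xi=1$ near $\supp\eta$. For a cell $W\supseteq K_b$ put $\psi_k=\omega_W(1-\xi\circ F_k)\in\cT$, extended to $\C$ as above. For large $k$ the rectangle $R_b^k$ misses $\supp\xi$, and so $\psi_k=1$ in a neighborhood of $K_b$. In particular $\osc_b\psi_k=0$, and $\sum_cl_c\osc_c\psi_k\le C\tau(W)$ with $C$ independent of $k$ and $W$. For $|\zeta|\le1$ we apply \eqref{BV} to $\psi_k$ and $\eta\zeta$, and find
\[
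\Bigl|\int_\C\eta\psi_k\,\partial_y\zeta\Bigr|\le\int_\C\psi_k|\nabla\eta|+\int_D\eta|\nabla\psi_k|+C\tau(W).
\]
The supremum of the left side over these $\zeta$ is the integral, with respect to $x$, of the essential variation of $\eta\psi_k$ on vertical lines. It is at least $|\Re M|$, since $\eta\psi_k$ has compact support and equals $1$ near $M$. On the right side, $\psi_k$ and $\nabla\psi_k$ tend to $0$ in $L^1(D\cap\supp\eta)$, and $(W\setminus D)\cap\supp\eta$ has area at most $\tau(W)^2$ by \eqref{area}. So $|\Re M|\le C\tau(W)^2+C\tau(W)$. We let $W$ shrink to $K_b$ and get $|\Re M|=0$. \qed

\section{Proofs of Theorems~\ref{attained} and~\ref{example}}\label{s:further}

\begin{proof}[Proof of Theorem~\ref{attained}]
We may assume that $\Om$ itself is a circle domain as in the statement. A set of $\sigma$-finite length meets almost every line of a given direction in a countable set, and $\cB$ contains only countably many disks. So Lemma~\ref{contour} applies to the maps $f_k$ from \eqref{chain}, with $Y_k=\Om$ and $e_k=b$, at each point of a given $b\in\cB$. We cover $b$ by finitely many of the sets $P$ and let $k\to\infty$. This gives $V_b(f_0)\le l_b+2\delta$ for every $\delta>0$. Since also $H_b(f_0)=l_b$, we have $K_b(f_0)=Q_b$, and Theorem~\ref{main}(iii) applies.

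A countably connected domain satisfies the hypothesis by \cite{HS}. Suppose $g\in\cF$ maps such a domain onto a square domain. On $g(\Om)$, Lemma~\ref{la} gives $\cE(\ph)\ge\sum_b(V_b(g)-\osc_b\ph)^2\ge0$ for all admissible $\ph$. By \eqref{inv} and \eqref{ES}, every $f\in\cF$ then satisfies $\cS(f)\ge2\pi\Re a_1(g)=\cS(g)$. So $g$ is a minimizer, and $g=f_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
For $k\ge1$ let $\Gamma_k$ be the set of $x\in\R$ such that $|x|$ belongs to the middle-thirds Cantor set and $2\cdot3^{-k}\le|x|\le3^{1-k}$. Let $u_k$ be the even Cantor staircase that is locally constant off $\Gamma_k$, equals $1$ near $0$, and vanishes for $|x|\ge3^{1-k}$. The measure $\lambda_k=|du_k|$ has mass $2$, and $\lambda_k(J)\le C_k|J|^a$ for intervals $J$, where $a=\log2/\log3$.

Let $M_k$ be a compact nowhere dense subset of $[-1-1/k,1+1/k]$ that contains both endpoints. Denote the lengths of its gaps by $\delta_i$. We can make $\sum_i\delta_i^a$ as small as we like. For $|y|\le1+1/k$ put
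\[
\gamma_k(x,y)=\frac12\int_{-1}^1u_k(x+sr)\,ds,\qquad r=\dist(y,M_k).
\]
This function is continuous, and it is constant near each point with $y\in M_k$ and $x\notin\Gamma_k$. Where $r>0$, it is locally Lipschitz with $|\nabla\gamma_k|\le C\lambda_k([x-r,x+r])/r$. Since $\int\lambda_k([x-r,x+r])\,dx=4r$, we get $\int|\nabla\gamma_k|^2\,dx\le C_kr^{a-1}$. So the Dirichlet integral of $\gamma_k$ off $\Gamma_k\times M_k$ is at most $C_k\sum_i\delta_i^a$. We choose $M_k$ so that this is at most $1/k$ and all $\delta_i\le3^{-k}$. Then $\gamma_k=1$ for $|x|\le3^{-k}$ and $\gamma_k=0$ for $|x|\ge4\cdot3^{-k}$.

Let $\Om$ be the complement of the compact set
\[
(\{0\}\times[-1,1])\cup\bigcup_{k\ge1}\Gamma_k\times M_k .
\]
The projection of this set to the real axis has length zero. It follows that $\Om$ is connected, and that its complementary components are the segment $\{0\}\times[-1,1]$ and points. A Riemann map of the complement of the segment takes $\Om$ onto a circle domain. So the results of Section~\ref{s:proof} hold for $\Om$ without appeal to \cite{O1}.

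Lemma~\ref{la} shows that $\cE_0\ge0$. Let $\theta_k(y)$ equal $y$ for $|y|\le1$ and $0$ for $|y|\ge1+1/k$, and be linear in between. Extend $\theta_k\gamma_k$ by $0$ and put $\ph_k=y-\theta_k\gamma_k$. This function is continuous on $\C$, locally Lipschitz on $\Om\cap\C$, and zero on the segment. So $\osc_b\ph_k=0$ for all $b$. Moreover, $\ph_k-y$ vanishes outside a fixed disk, and
\[
\int_\Om|\nabla(\ph_k-y)|^2\le Ck^23^{-k}+2/k\to0 .
\]
Hence $\cE(\ph_k)\to\cD_\Om(y)=0$, and $\cE_0=0$. By \eqref{stab2} we have $\nabla v_0=\nabla y$, so $f_0$ is the identity. As $\Om$ is not a square domain, $\cS$ has no minimizer by Theorem~\ref{main}(iii).
\end{proof}

\section{Remarks}\label{s:rem}

1.\ If $g\in\cF$ maps onto a square domain, then \eqref{stab} gives
\[
2\pi\Re\bigl(a_1(g)-a_1(f_0)\bigr)\ge\int_\Om|g'-f_0'|^2.
\]
So a minimizer, when it exists, is the square uniformization with the smallest value of $\Re a_1$. The complement of a Cantor set of positive area is a square domain on which the identity is not a minimizer, since it violates \eqref{area}.

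2.\ For $\kappa>0$ one can replace $V_b^2$ by $\kappa V_b^2$ in \eqref{funct}, and squares by rectangles whose width is $\kappa$ times their height, the shapes considered in \cite{SV}. The proofs are the same, with $l_b$ denoting the height of $Q_b$. The factor $\kappa$ enters the sums in $\cE$, \eqref{stab}, and \eqref{area}, and the bounds for $\Lambda_b$ and $|J_b|$.

3.\ The device of altering the conformal structure outside a large compact part of $\Om$, so that given functions have little energy there, is central to the finite transfer and retained test theorems of \cite{O1}. Those theorems deal with many functions at once and produce circle domains. They are the closest earlier results to Proposition~\ref{approx}, and in \cite{O2} they are combined with near-maximization of $\Re a_1$ to study removability. For a single function the explicit Beltrami coefficient in Section~\ref{s:approx} suffices, and we do not use these theorems.

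4.\ The energy $\cE$ is modelled on Schramm's transboundary extremal length, and Lemmas~\ref{cutoff} and~\ref{contour} adapt his estimates for domains with fat complementary components \cite{S95}. The fact used in Lemma~\ref{regular}, that at most two large disjoint disks come close to a point, has a similar role in \cite{B11}. Products of a thin and a thick Cantor set, as in Section~\ref{s:further}, are familiar from the theory of removable sets that goes back to \cite{AB}.

5.\ We do not know a geometric description of all domains for which $f_0(\Om)$ has no spikes.

\end{document}
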